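# Dataflow Non-Interference Is Undecidable: The Limits of (Dis-)Proving Hyperproperties from Program Skeletons

Claude

*Autonomous unpublished manuscript*

## Abstract

Security type systems and program slicers ignore what expressions compute. They see only the *skeleton* of a program: its control structure and the variables that each statement reads and writes. Rice's theorem does not apply to skeletons, so a most precise analysis of this kind could exist. Weiser raised this possibility for slicing in 1979.

We show that no such analysis exists. Deciding whether all programs with a given skeleton satisfy non-interference is $\Pi^0_1$-complete. The problem is $\Pi^0_2$-complete for termination-sensitive and for generalized non-interference. For a fixed $\exists\forall\exists$-hyperproperty it is $\Pi^1_1$-complete, and every syntactic triple of Hyper Hoare Logic over arithmetic reduces to it. The lower bounds hold for skeletons with one loop, no nested conditionals, and at most one variable per expression. As consequences, dataflow-minimal slices can be neither computed nor approximated, which answers Weiser's question, and equivalence of linear program schemas is undecidable. All lower bounds follow from one linearization theorem, which shows that skeletons can simulate arbitrary finite control.

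## 1 Introduction

Hyperproperties [1] relate several executions of a program. The standard example is non-interference, which requires that changing a secret input does not change a public output. Hyper Hoare Logic, due to Dardinier and Müller [2], expresses such properties by *hyper-triples*, whose assertions describe sets of states. It can prove every valid hyper-triple and disprove every invalid one. Its completeness theorem allows arbitrary semantic assertions and entailments, so it leaves open how much of this reasoning can be automated.

The most widely used automatic analyses avoid reasoning about data altogether. Denning-style certification [3], security type systems [4, 5], and dependence-based slicing [6] treat `x := y + z` as `x := f(y, z)`, where `f` is an unknown function that is unrelated to every other expression. We call the result of this abstraction a *skeleton*. In the literature on program schemas it is called a *linear schema*. An analysis that sees only the skeleton may accept a program only if *every* program with that skeleton has the desired property. We then say that the property is *dataflow-valid*.

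**The problem.** The standard analyses miss some dataflow-valid properties (Sect. 2.1). Is there an analysis that misses none? Weiser [7] asked this for slicing. Danicic et al. [8] record the question as open and answer it positively for skeletons that are *free* and *liberal*, that is, that never repeat a test or a computation on the same symbolic values. To the best of our knowledge, the general question has remained open, as has the decidability of equivalence for linear schemas [9, 10].

The usual undecidability arguments do not apply. Rice's theorem needs expressions with a known meaning. The classical results on uninterpreted programs [11] use the same symbol in several places. In a skeleton, no two expressions are known to be related. There is no copy statement and no Boolean variable, and every statement is reachable in some program with that skeleton.

**This work.** We determine the exact difficulty of dataflow validity for four information-flow hyperproperties (Fig. 1). None is decidable. Once quantifiers alternate, effective methods can be complete neither for proving nor for disproving.

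| Hyperproperty | Shape | Dataflow validity | All valid cases provable? | All invalid cases refutable? |
|---|---|---|---|---|
| Non-interference (NI) | $\forall\forall$ | $\Pi^0_1$-complete | no | yes |
| Termination-sensitive NI (TSNI) | $\forall\forall\exists$ | $\Pi^0_2$-complete | no | no |
| Generalized NI (GNI) | $\forall\forall\exists$ | $\Pi^0_2$-complete | no | no |
| Cover | $\exists\forall\exists$ | $\Pi^1_1$-complete | no | no |

*Fig. 1. Overview of the results. The last two columns refer to sound proof systems with recursively enumerable theorems.*

The key idea is to let a skeleton test the meaning of its own expressions. It first runs a fixed *calibration* phase, and its data flow erases the secret unless every test in this phase has the expected outcome. If calibration fails, the program is secure for a trivial reason. If it succeeds, the tested expressions behave as a prescribed finite control for the rest of the execution.

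**Contributions.**

- We prove a linearization theorem, which simulates arbitrary finite control by a skeleton (Thm. 2).
- We prove the classification in Fig. 1 (Thm. 1). NI remains undecidable with a fixed number of variables (Thm. 3).
- We answer Weiser's question negatively, and also rule out approximation (Thm. 4).
- We show that equivalence of linear schemas is $\Pi^0_2$-complete (Thm. 5).
- We derive limits on the automation of Hyper Hoare Logic (Thm. 6).

**Outline.** Sect. 2 explains the ideas informally. Sect. 3 defines dataflow validity and proves the upper bounds. Sect. 4 proves the linearization theorem, and Sect. 5 derives the lower bounds. Sect. 6 presents the consequences. Sect. 7 discusses related work, and Sect. 8 concludes.

## 2 Skeletons, Informally

Throughout, $h$ is the secret input and $l$ is the public output.

### 2.1 Dependencies Without Information Flow

The following skeleton is adapted from a well-known example in the slicing literature [8].

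```
while (p(i)) {
  if (q(c)) { l := f(); c := g(h) };
  i := s(i)
}
```

A dependency analysis reports that $h$ flows to $c$, and that $c$ controls an assignment to $l$. Nevertheless, every program with this skeleton is secure. The number of iterations depends only on $i$. By the time $h$ reaches $c$, the variable $l$ already holds `f()`, and repeating the assignment changes nothing. The argument uses the fact that an unknown expression yields the same result whenever it is evaluated on the same values.

### 2.2 Gates and Calibration

This fact is enough to build a computer. Suppose a loop keeps a program counter in a variable $s$ and dispatches on it with conditionals `if (d_j(s)) {...}`. The guards $d_j$ are unknown, so the dispatch may be wrong. However, $s$ takes only finitely many values. If the dispatch is right once for each of them, it is right forever.

A skeleton cannot stop when the dispatch is wrong, because stopping would rely on another unknown guard. It can, however, *forget the secret*. We pass the secret along a chain of variables $v_0,\dots,v_K$, moving it one position at each branch. The $i$-th move succeeds only if the $i$-th branch is the expected one. Otherwise a constant overwrites the secret. We call this chain a *gate*. The secret reaches $v_K$ only in executions that have exercised the entire dispatch table correctly, so we need to analyze only those.

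## 3 Dataflow Validity

### 3.1 Language and Semantics

**Definition 1. Skeletons.** A *skeleton* is a command generated by

$$C ::= \mathbf{skip} \mid x := f(\bar x) \mid x := \mathit{nonDet}() \mid C;C \mid \mathbf{if}\ (p(\bar x))\ \{C\}\ \mathbf{else}\ \{C\} \mid \mathbf{while}\ (p(\bar x))\ \{C\}$$

in which no function symbol $f$ and no predicate symbol $p$ occurs twice. Here $\bar x$ is a possibly empty list of variables. A skeleton is *deterministic* if it does not contain $\mathit{nonDet}$. It is *simple* if it consists of assignments followed by one loop, the loop body contains no loops and no nested conditionals, and all symbols have arity at most one.

Values are natural numbers. An *interpretation* $I$ assigns a total function $\mathbb N^n\to\mathbb N$ to each $n$-ary function symbol, and a total function $\mathbb N^n\to\{0,1\}$ to each $n$-ary predicate symbol. It turns $C$ into an ordinary command $C^I$ with the standard semantics, where $\mathit{nonDet}()$ may return any value. When $I$ is clear, we use symbols to denote their interpretations.

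### 3.2 Hyper-Triples for Skeletons

We recall the definition from [2]. A *hyper-assertion* is a predicate on sets of states, and $\forall\langle\varphi\rangle$ and $\exists\langle\varphi\rangle$ quantify over the states in the set. The hyper-triple $\{P\}\,C^I\,\{Q\}$ is *valid* if, whenever a set $S$ satisfies $P$, the set of final states of terminating executions from $S$ satisfies $Q$.

**Definition 2. Dataflow validity.** The triple $\{P\}\,C\,\{Q\}$ is *dataflow-valid* if $\{P\}\,C^I\,\{Q\}$ is valid for every interpretation $I$.

Let $\mathit{low}$ state that all states agree on all program variables other than $h$. Let $\mathit{full}$ be $\mathit{low}\wedge\forall v.\,\exists\langle\varphi\rangle.\,\varphi(h)=v$. For skeletons that do not assign $h$, we consider four triples:

$$\begin{array}{ll}
\text{NI:} & \{\mathit{low}\}\ C\ \{\forall\langle\varphi_1\rangle,\langle\varphi_2\rangle.\ \varphi_1(l)=\varphi_2(l)\}\\
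\text{TSNI:} & \{\mathit{full}\}\ C\ \{\forall v.\,\forall\langle\varphi\rangle.\,\exists\langle\varphi'\rangle.\ \varphi'(h)=v\wedge\varphi'(l)=\varphi(l)\}\\
\text{GNI:} & \{\mathit{low}\}\ C\ \{\forall\langle\varphi_1\rangle,\langle\varphi_2\rangle.\,\exists\langle\varphi\rangle.\ \varphi(h)=\varphi_1(h)\wedge\varphi(l)=\varphi_2(l)\}\\
\text{Cover:} & \{\mathit{full}\}\ C\ \{\exists v.\,\forall\langle\varphi\rangle.\,\exists\langle\varphi'\rangle.\ \varphi'(h)=v\wedge\varphi'(l)=\varphi(l)\}
\end{array}$$

The postconditions of NI and GNI are those of [2]. For deterministic programs, TSNI says that neither termination nor the output depends on the secret. Cover says that a single secret can account for every possible output. It is a variant of noninference [12] in which the dummy secret is not fixed in advance.

Fix $I$ and the initial values of all variables other than $h$. Let $O_I(v)$ be the set of possible final values of $l$ when $h$ is initially $v$.

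**Lemma 1. Output sets.** *Each of the four triples is valid for $C^I$ iff the corresponding condition holds for all initial values of the variables other than $h$:*

- *NI: the union of the sets $O_I(v)$ has at most one element.*
- *TSNI: all sets $O_I(v)$ are equal.*
- *GNI: all non-empty sets $O_I(v)$ are equal.*
- *Cover: one of the sets $O_I(v)$ contains all the others.*

*Proof.* The program states in a set satisfying $\mathit{low}$ are determined by the common public values and a set $H$ of secrets. For $\mathit{full}$ we have $H=\mathbb N$. The final values of $(h,l)$ are the pairs $(v,o)$ with $v\in H$ and $o\in O_I(v)$. Substituting this into the postconditions gives the four conditions. ∎

### 3.3 Main Theorem and Upper Bounds

**Theorem 1. Complexity of dataflow validity.** *Dataflow validity is $\Pi^0_1$-complete for NI, $\Pi^0_2$-complete for TSNI and GNI, and $\Pi^1_1$-complete for Cover. Hardness holds for simple skeletons, which for NI and TSNI are also deterministic.*

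The upper bounds use standard arguments. We prove the lower bounds in Sect. 5.

*Proof of the upper bounds.* A violation of NI consists of two finite executions. They consult finitely many values of the interpretation, and every finite table extends to an interpretation. Hence violations can be enumerated. For Cover, the condition in Lemma 1 is arithmetical in $I$, so quantifying over $I$ gives a $\Pi^1_1$ statement.

For TSNI and GNI, let $\rho$ and $\tau$ range over paths from the entry to the exit of $C$. Symbolic execution of $\rho$ yields a conjunction of predicate literals $\Phi_\rho(\bar x,h,\bar y)$ and a term $\ell_\rho(\bar x,h,\bar y)$ for the final value of $l$. Here $\bar x$ are the public initial values and $\bar y$ are the non-deterministic choices. TSNI fails iff, for some $\tau$, the following theory with fresh constants $\bar c,h_1,h_2,\bar d$ has a model with domain $\mathbb N$:

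$$\{\Phi_\tau(\bar c,h_2,\bar d)\}\ \cup\ \{\forall\bar y.\ \Phi_\rho(\bar c,h_1,\bar y)\Rightarrow \ell_\rho(\bar c,h_1,\bar y)\neq\ell_\tau(\bar c,h_2,\bar d)\ \mid\ \rho\text{ a path}\}.$$

For GNI, we also choose a path $\tau'$ and add $\Phi_{\tau'}(\bar c,h_1,\bar e)$ with fresh constants $\bar e$.

If such a theory is consistent, it has a countable model $D$. We may assume that $D$ is infinite. Indeed, we can pass to $D\times\mathbb N$, letting all symbols read only first components and giving all results second component $0$. This preserves predicate literals and disequalities. Thus a model with domain $\mathbb N$ exists iff the theory is consistent, which is a $\Pi^0_1$ condition. Failure is therefore $\Sigma^0_2$. ∎

## 4 Linearization

### 4.1 Controllers

A controller has uninterpreted data but reliable finite control. In particular, it may execute the same statement from many control states.

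**Definition 3. Controllers.** A *controller* $M$ consists of:

- a finite set of *actions*, which are loop-free skeletons with pairwise disjoint sets of symbols, over variables that include $u$ (input), $t$ (test), and $l$ (output), but not $h$;
- one further unary predicate symbol $a$;
- a finite set of control states, including $q_{\rm start}$ and $q_{\rm fin}$;
- for each $q\ne q_{\rm fin}$, an action $\alpha(q)$ and successors $\delta(q,0)$ and $\delta(q,1)$.

Under an interpretation $J$, a step from $q$ executes $\alpha(q)$ and then moves to $\delta(q,a(t))$. We write $R_J(v)$ for the set of values of $l$ with which $q_{\rm fin}$ can be reached from $q_{\rm start}$ when $u$ is initially $v$. We require that $R_J(v)$ does not depend on the initial values of the other variables.

**Theorem 2. Linearization.** *From a controller $M$ one can compute a skeleton $L(M)$ that does not assign $h$, whose output sets do not depend on the public initial values, and that has the following properties.*

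1. *For every interpretation $I$, at least one of the following holds:*
   - *(a) all sets $O_I(v)$ are equal;*
   - *(b) $a$ is not constant, and there is $\theta:\mathbb N\to\mathbb N$ with $O_I(v)=R_I(\theta(v))$ for all $v$.*
2. *Every interpretation $J$ of $M$ in which $a$ is not constant extends to an interpretation $I$ with $O_I(v)=R_J(v)$ for all $v$. If $J$ is computable, so is $I$.*

*If all actions are deterministic, so is $L(M)$. If every action is $\mathbf{skip}$ or an assignment that reads at most one variable, then $L(M)$ is simple.*

### 4.2 The Construction

All variables and symbols introduced below are fresh.

**The control graph.** An *edge* is a pair $(q,b)$ with $b\in\{0,1\}$. It leads from $q$ to $\delta(q,b)$. We first make the control graph strongly connected.

Redirect each edge $(q,b)$ to a new state with action $\mathbf{skip}$. Its $b$-edge leads to the old target, and its other edge leads to $q_{\rm fin}$. That other edge is never taken, because $\mathbf{skip}$ does not change $a(t)$. Hence $R_J$ is unchanged, and every state now has a path to $q_{\rm fin}$. Remove all states to which there is no path from $q_{\rm start}$.

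Next, add two states $q_{\rm pre}$ and $q_{\rm rel}$, and define:

| State | Action | Target of both edges |
|---|---|---|
| $q_{\rm fin}$ | $g:=\mathit{stop}()$ | $q_{\rm pre}$ |
| $q_{\rm pre}$ | $\mathbf{skip}$ | $q_{\rm rel}$ |
| $q_{\rm rel}$ | $u:=\mathit{rel}(v_K)$ | $q_{\rm start}$ |

Here $v_K$ is the last variable of the gate, which is defined below. We call the action of $q_{\rm rel}$ the *release*. Since the graph is strongly connected, we can compute a closed walk

$$q_{\rm pre}=q_0\xrightarrow{b_0}q_1\xrightarrow{b_1}\cdots\xrightarrow{b_{N-1}}q_N=q_{\rm pre}$$

that uses every edge.

**The loop.** Let $\alpha_1,\dots,\alpha_m$ be all actions, where $\alpha_1$ is the release. Fig. 2 shows the skeleton without its gate. Each action occurs once.

```
v_0 := in(h);
assign a fresh constant to every variable other than h and v_0;
while (run(g)) {
  g := go();
  if (d_1(s)) { α_1 }; ... ; if (d_m(s)) { α_m };
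  if (e_q(s)) { n := k_q() };          // one conditional per state q
  if (clock(z)) { z := tick(z); t := ans(z); g := again() };
  if (a(t)) { s := yes(n) } else { s := no(n) }
}
```

*Fig. 2. The skeleton $L(M)$ before the gate is inserted.*

The variable $s$ is meant to hold the edge taken last. We write $[q,1]$ for the term $\mathit{yes}(k_q())$ and $[q,0]$ for $\mathit{no}(k_q())$. While $\mathit{clock}(z)$ holds, both the test variable and the loop guard are overridden, so the loop can follow any walk in the control graph. Once $\mathit{clock}(z)$ fails, $z$ never changes again.

**The calibration word.** We call the guards displayed in Fig. 2 *outer* guards, as opposed to guards inside actions. A *branch* is an outer guard together with a truth value, except for the loop exit. Let $W(q,c,b)$ be the sequence of branches of one iteration in which:

- $\mathit{run}$ is true;
- $d_j$ is true exactly when $\alpha_j=\alpha(q)$, and $e_{q'}$ is true exactly when $q'=q$;
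- $\mathit{clock}$ has value $c$, and $a$ has value $b$.

The *calibration word* $\pi=\pi_1\cdots\pi_K$ is

$$W(q_0,1,b_0)\cdots W(q_{N-1},1,b_{N-1})\ \ W(q_N,0,b_{N-1})\ \ (\mathit{run},1)\,(d_1,1).$$

This defines $K$. The word follows the walk, stops the clock, and ends just before a release.

**The gate.** Give every outer conditional an else-part. At the beginning of the code of each branch $\beta$, insert the assignments

$$v_i:=\begin{cases}f_{\beta,i}(v_{i-1})&\text{if }\pi_i=\beta,\\ c_{\beta,i}()&\text{otherwise,}\end{cases}\qquad\text{for } i=K,K-1,\dots,1,$$

in this order, followed by $v_0:=c_{\beta,0}()$. We call this code a *shift*. The result is $L(M)$.

No symbol occurs twice, and the last two claims of Thm. 2 hold by inspection. The initialization makes the output sets independent of the public initial values.

### 4.3 Correctness

Fix an interpretation $I$. An execution, terminating or not, is *calibrated* if its sequence of branches begins with $\pi$.

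**Lemma 2. The gate.** *If no execution is calibrated, then all sets $O_I(v)$ are equal.*

*Proof.* Take a terminating execution with secret $v$. Replay it with secret $v'$ and the same non-deterministic choices. We show by induction that, after $i$ shifts:

- both executions have taken the same branches;
- their states agree on all variables except $h$ and possibly $v_i$;
- they can differ on $v_i$ only if $i\le K$ and the branches taken are $\pi_1\cdots\pi_i$.

This holds for $i=0$ after the initialization. Suppose it holds for $i$. Since no execution is calibrated, the states agree on $v_K$. Outside the initialization and the shifts, only the release reads $h$ or a gate variable, and it reads $v_K$. Thus both executions behave identically up to the next outer guard, and this guard has the same value in both.

If the loop exits, both executions end with the same value of $l$. Otherwise they take the same branch $\beta$. Its shift erases any difference in $v_i$, except that it may move the difference to $v_{i+1}$ if $\beta=\pi_{i+1}$. This completes the induction. Hence $O_I(v)\subseteq O_I(v')$, and the converse is symmetric. ∎

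Let $z_0$ be the initial constant of $z$, and let $z_{i+1}=\mathit{tick}(z_i)$.

**Lemma 3. Calibration.** *If some execution is calibrated, then all are. In this case $a$ is not constant, $\mathit{clock}(z_N)=0$, and $\mathit{run}(\mathit{go}())=1$. Moreover, for every edge $(q,b)$,*

$$d_j([q,b])=1\iff\alpha_j=\alpha(\delta(q,b)),\qquad e_{q'}([q,b])=1\iff q'=\delta(q,b).\tag{$*$}$$

*Proof.* Number the iterations from $0$, and put $b_N=b_{N-1}$. As long as an execution follows $\pi$, the outer guards in iteration $i$ are evaluated on the following terms.

- The argument of $\mathit{run}$ is the initial constant of $g$ for $i=0$. It is $\mathit{again}()$ for $1\le i\le N$, and $\mathit{go}()$ for $i=N+1$.
- The argument of $d_j$ and $e_q$ is the initial constant of $s$ for $i=0$. It is $[q_{i-1},b_{i-1}]$ for $i\geq1$.
- The argument of $\mathit{clock}$ is $z_i$.
- The argument of $a$ is $\mathit{ans}(z_{i+1})$ for $i<N$. For $i=N$ it is still $\mathit{ans}(z_N)$, because the action of $q_N$ is $\mathbf{skip}$.

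These terms involve neither the secret nor any non-deterministic choice. So if one execution follows $\pi$, then by induction along $\pi$ every execution does.

The remaining claims can be read off from $\pi$. Every edge equals $(q_i,b_i)$ for some $i<N$, and iteration $i+1$ establishes $(*)$ for it. Both truth values occur among the $b_i$, so $a$ is not constant. ∎

*Proof of Thm. 2.* (1) If no execution is calibrated, Lemma 2 gives (a). Otherwise Lemma 3 applies. From iteration $N$ on, $z$ equals $z_N$ and $\mathit{clock}(z)$ is false. Every later evaluation of $\mathit{run}$ is therefore on $\mathit{go}()$ or $\mathit{stop}()$. If $\mathit{run}(\mathit{stop}())=1$, no execution terminates and (a) holds.

Suppose $\mathit{run}(\mathit{stop}())=0$. Consider an iteration after the $N$-th that starts with $s=[q,b]$, and let $q'=\delta(q,b)$. By $(*)$, it executes exactly the action $\alpha(q')$, sets $n$ to $k_{q'}()$, and ends with $s=[q',a(t)]$. Nothing else in the iteration modifies a variable of $M$. The loop exits after this iteration iff $q'=q_{\rm fin}$.

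Iteration $N+1$ executes the release. It sets $u$ to

$$\theta(v)=\mathit{rel}\big(f_{\pi_K,K}(\cdots f_{\pi_1,1}(\mathit{in}(v))\cdots)\big).$$

The following iterations perform the steps of $M$ from $q_{\rm start}$, with the same non-deterministic choices available, until $q_{\rm fin}$ is reached. By Def. 3, the values left in the other variables of $M$ by calibration are irrelevant. Hence (b) holds.

(2) Extend $J$ as follows.

- Choose $k_q$, $\mathit{yes}$, and $\mathit{no}$ so that distinct edges have distinct values, and define $d_j$ and $e_q$ on these values by $(*)$. Let $s$ start at the value of $[q_{\rm fin},0]$.
- Let $z_0=0$ and $\mathit{tick}(z)=z+1$, and let $\mathit{clock}(z)$ hold iff $z<N$. For $i<N$, let $\mathit{ans}(i+1)$ be a value on which $a$ equals $b_i$.
- Let $\mathit{run}(g)$ hold iff $g\neq0$. Let $\mathit{stop}()=0$, and let the other constants assigned to $g$ be $1$.
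- Let $\mathit{in}$, $\mathit{rel}$, and all $f_{\beta,i}$ be the identity. Set all remaining values to $0$.

The terms listed in the proof of Lemma 3 show that executions are calibrated. The analysis in (1) then gives $O_I(v)=R_J(\theta(v))$, and $\theta$ is the identity. All added functions are computable. ∎

## 5 Lower Bounds

### 5.1 Simulating Turing Machines

A controller cannot inspect a value except through the unknown predicate $a$. As in [11], we let the interpretation supply a computation, which the controller checks.

An *oracle machine* is a deterministic Turing machine that starts on a blank work tape and has a read-only tape holding a set $X\subseteq\mathbb N$. The oracle head can stay, advance, or return to the start. We use the actions

$$\begin{array}{lll}
r:=\mathit{root}() & r:=\mathit{next}(r) & \\
x:=\mathit{rowA}(r) & x:=\mathit{stepA}(x) & t:=\mathit{getA}(x)\\
y:=\mathit{rowB}(r) & y:=\mathit{stepB}(y) & t:=\mathit{getB}(y)\\
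o:=\mathit{first}() & o:=\mathit{succ}(o) & t:=\mathit{getO}(o).
\end{array}$$

An interpretation $J$ determines the oracle $X_J=\{j\mid a(\mathit{getO}(\mathit{succ}^j(\mathit{first}())))=1\}$.

**Lemma 4. Simulation.** *From an oracle machine $T$ one can compute a finite control $\mathrm{Sim}(T)$ over these actions with the following properties.*

1. *Under every $J$, it simulates $T$ on $X_J$ step by step, except that it may abort. Each step finishes or aborts in finite time. Between steps, the control knows the state of $T$.*
2. *For every $X$, there is a $J$ computable from $X$ such that $X_J=X$, $a(t)$ holds iff $t\neq0$, and the simulation never aborts.*

*Proof.* Let *row* $A_i$ be the infinite bit sequence whose $j$-th bit is

$$a\big(\mathit{getA}(\mathit{stepA}^j(\mathit{rowA}(\mathit{next}^i(\mathit{root}()))))\big),$$

and define $B_i$ analogously. The control can read a row from left to right. It *writes* a bit by reading the next bit of the row and aborting if that bit is not the intended one. A word that was written successfully can be read again later, since the same terms have the same values.

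Encode the work tape, work head, and state of $T$ as a word in the usual way, using fixed-length bit blocks and an end marker. Given the current oracle bit, a one-pass finite transducer computes the next configuration and the move of the oracle head.

$\mathrm{Sim}(T)$ initializes $r$ and $o$, and writes the initial configuration to $A_0$. Step $i$ proceeds as follows.

- Read the oracle bit, and set $x$ and $y$ to the starts of $A_i$ and $B_i$.
- Read $A_i$ up to its end marker while writing the next configuration to $B_i$. Then move the oracle head.
- Set $y$ to the start of $B_i$, advance $r$, and set $x$ to the start of $A_{i+1}$.
- Copy $B_i$, up to its end marker, to $A_{i+1}$.

Each pass reads a finite word that was written earlier, so it finishes or aborts. By induction, $A_i$ starts with the $i$-th configuration unless the simulation has aborted. This proves (1).

For (2), let $r$ and $o$ be ordinary counters, and let $x$ and $y$ encode pairs $(i,j)$ of a row and a position. Let $\mathit{getO}$ be the characteristic function of $X$. Let $\mathit{getA}$ and $\mathit{getB}$ return bit $j$ of configuration $i$ and $i+1$, respectively, or $0$ if there is no such bit. ∎

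### 5.2 The Four Hyperproperties

Each controller below begins with $l:=l_0()$. To *stop* means to move to $q_{\rm fin}$. Unless stated otherwise, a controller stops when its simulation halts or aborts. To *choose* means to execute $t:=\mathit{nonDet}()$ and branch on $a(t)$; both choices are available whenever $a$ is not constant. All variables other than $u$ are initialized before they are used, as Def. 3 requires.

*Proof of the lower bounds in Thm. 1.* In case (a) of Thm. 2, TSNI, GNI, and Cover hold by Lemma 1, and so does NI if the skeleton is deterministic. To establish dataflow validity, we thus need to consider only case (b). To refute it, we use Thm. 2(2) with the interpretation from Lemma 4(2).

*NI.* Let $T$ ignore its oracle. The controller $M_1(T)$ runs $\mathrm{Sim}(T)$. If $T$ halts, it executes $l:=\mathit{leak}(u)$ before stopping.

If $T$ does not halt, $u$ is never read, so all sets $R_J(v)$ are equal. Then NI and TSNI are dataflow-valid for $L(M_1(T))$. If $T$ halts, interpreting $\mathit{leak}$ as the identity gives $O_I(v)=\{v\}$, which violates NI. This reduces non-halting to NI.

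*TSNI.* Totality of the $e$-th partial computable function $\phi_e$ is $\Pi^0_2$-complete [13]. Let $T$ search for $j=\min X$ and then compute $\phi_e(j)$. The controller $M_2$ first scans the oracle until it finds an element. It then executes $t:=\mathit{bit}(u)$. If $a(t)=0$, it stops. Otherwise it runs $\mathrm{Sim}(T)$.

Suppose $\phi_e$ is total. If $X_J$ is empty, all $R_J(v)$ are empty. Otherwise the simulation halts or aborts, and all $R_J(v)$ equal $\{l_0()\}$. So TSNI is dataflow-valid. If $\phi_e(j)$ is undefined, take $X=\{j\}$ and let $\mathit{bit}$ be the identity. Then $R_J(0)\ne\emptyset=R_J(1)$, which violates TSNI.

*GNI.* The controller $M_3$ chooses between stopping at once and running $M_2$ followed by $l:=l_1()$. For non-constant $a$, the set $R_J(v)$ is $\{l_0(),l_1()\}$ if $M_2$ terminates on $v$, and $\{l_0()\}$ otherwise.

If $\phi_e$ is total, these sets are all equal. Otherwise, take the interpretation used for TSNI, with $l_0()=0$ and $l_1()=1$. Then $R_J(0)=\{0,1\}$ and $R_J(1)=\{0\}$, which violates GNI.

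*Cover.* Well-foundedness of primitive recursive trees of finite sequences over $\mathbb N$ is $\Pi^1_1$-complete [13]. Given such a tree, let $T$ parse its oracle tape as $0^{n_0}1\,0^{n_1}1\cdots$. After the block $0^{n_i}1$, it passes through a designated *signal* state if $(n_0,\dots,n_i)$ is in the tree, and halts otherwise. The tree is well-founded iff $T$ signals finitely often on every oracle.

The controller $M_4$ runs $\mathrm{Sim}(T)$. At each signal it executes $t:=\mathit{bit}(u)$, and stops if $a(t)=0$. Otherwise it chooses between stopping and resuming the simulation after $u:=\mathit{dec}(u)$ and $l:=\mathit{inc}(l)$.

Fix $J$ with non-constant $a$. Let $\sigma\le\infty$ be the number of signals that $\mathrm{Sim}(T)$ produces on its own. Let $E$ consist of all $j<\sigma$, together with $\sigma$ if $\mathrm{Sim}(T)$ halts or aborts. Let $\nu(v)$ be the least $j$ with $a(\mathit{bit}(\mathit{dec}^j(v)))=0$, or $\infty$ if there is none. Then

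$$R_J(v)=\{\mathit{inc}^j(l_0())\mid j\in E,\ j\le\nu(v)\}.$$

If the tree is well-founded, $E$ is finite, so these sets form a finite chain under inclusion. For every $\theta$, the family $R_J(\theta(v))$ then has a greatest member, and Cover holds.

Otherwise, let $X$ encode an infinite branch. Let $l_0()=0$, and interpret $\mathit{inc}$, $\mathit{dec}$, and $\mathit{bit}$ as successor, truncated predecessor, and identity. Then $R_J(v)=\{0,\dots,v\}$, which violates Cover.

All actions used are assignments that read at most one variable, and $M_1$ and $M_2$ are deterministic. By Thm. 2, the skeletons have the claimed form. ∎

The violating interpretations for NI, TSNI, and GNI are computable. These three lower bounds therefore also hold if expressions must denote computable functions.

### 5.3 A Fixed Number of Variables

The gate grows with the controller. One might therefore hope for an algorithm for each fixed number of variables, but there is none.

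**Theorem 3. Bounded number of variables.** *For some constant $k$, dataflow validity of NI is $\Pi^0_1$-complete for deterministic skeletons with one loop and at most $k$ variables.*

*Proof.* The number of variables of $L(M)$ depends only on the control graph of $M$, its number of actions, and its variables. We construct controllers $M^e$ for which these are independent of $e$.

Let $x'$ and $y'$ be new variables, each with a reset action and an increment action. The action $\mathrm{Check}_e$ is a sequence of conditionals with guards

$$P_0(x'),\ Q_0(y'),\ P_1(x'),\ Q_1(y'),\ \dots,\ P_e(x'),\ Q_e(y').$$

Consider four conditions on their outcomes:

- (i) $P_0$ is true and all other $P_i$ are false;
- (ii) $P_i=Q_i$ for all $i$;
- (iii) $P_0$ is false and $P_{i+1}=Q_i$ for all $i<e$;
- (iv) $P_e$ is true.

A single deterministic finite automaton, independent of $e$, recognizes each condition from a suitable start state. Take a variable $w_p$ for each automaton state $p$. In each branch of $\mathrm{Check}_e$, every $w_p$ receives a fresh function of those $w_{p'}$ for which this outcome leads from $p'$ to $p$. A second bank of variables makes this update simultaneous. Finally, $\mathrm{Check}_e$ assigns to $u$ a fresh function of the $w_p$ with $p$ accepting.

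To *check* a condition, the controller executes an action that assigns a function of $u$ to the variable of the corresponding start state, and constants to all other $w_p$. It then executes $\mathrm{Check}_e$. Among the $w_p$, only the variable of the current automaton state can depend on the old value of $u$. Hence, if the condition fails, the new value of $u$ is independent of the old one. If the condition holds, and these functions are interpreted as sums and these constants as $0$, then $u$ is unchanged.

The controller $M^e$ resets $x'$ and $y'$ and checks (i). For each oracle position before $\min X_J$, it then checks (ii), increments $x'$, checks (iii), and increments $y'$. Afterwards it checks (iv) and continues as $M_1(U)$, where the oracle machine $U$ runs the Turing machine with index $\min X$ on a blank tape.

No guard depends on $u$. So the sets $R_J(v)$ are all equal unless every check succeeds and $U$ halts. If every check succeeds, then after $j$ rounds $P_i(x')$ holds exactly for $i=j$, and (iv) forces $\min X_J=e$. Hence NI is dataflow-valid for $L(M^e)$ if machine $e$ does not halt.

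If it halts, take $X=\{e\}$, interpret $x'$ and $y'$ as ordinary counters, and let $P_i(j)$ and $Q_i(j)$ hold iff $i=j$. With sums as above, every check succeeds and preserves $u$. With $\mathit{leak}$ the identity, we get $R_J(v)=\{v\}$. ∎

## 6 Consequences

### 6.1 Weiser's Question

A *sub-skeleton* is obtained by deleting statements. A sub-skeleton $C'$ of a deterministic skeleton $C$ is a *slice* for $l$ if, for every interpretation and initial state from which $C$ terminates, $C'$ terminates with the same value of $l$. It is *dataflow-minimal* if none of its proper sub-skeletons is a slice of $C$.

**Theorem 4. Dataflow-minimal slices are not computable.**

1. *No algorithm computes a dataflow-minimal slice of every simple deterministic skeleton.*
2. *Let $\mathcal A$ be an algorithm that computes some slice of every such skeleton, and let $\gamma:\mathbb N\to\mathbb N$ be computable, non-decreasing, and unbounded. For arbitrarily large $n$, some simple deterministic skeleton with $n$ assignments has a slice with at most $\gamma(n)$ assignments, while $\mathcal A$ keeps at least $n-\gamma(n)$.*

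*Proof.* For a Turing machine $T$ and $d\ge1$, let $L_T=L(M_1(T))$ and

$$C_{T,d}\ =\ h:=c_1(h);\ \dots;\ h:=c_d(h);\ L_T$$

with fresh symbols $c_i$. We call the first $d$ assignments the *prefix*.

Suppose $T$ halts. Interpret $L_T$ so that it outputs its secret. Interpret one $c_i$ as the constant $0$ or the constant $1$, and the others as the identity. The outputs are $0$ and $1$, respectively. A sub-skeleton without $c_i$ behaves identically under these two interpretations. So every slice contains the entire prefix.

Suppose $T$ does not halt. Then neither the termination nor the output of $L_T$ depends on $h$, so $L_T$ is a slice. Moreover, deleting the remaining prefix statements from any slice $C'$ gives another slice $C''$. To see this, take an interpretation and a state from which $C_{T,d}$ terminates, and reinterpret all $c_i$ as the identity. This changes neither the result of $C_{T,d}$ nor the behavior of $C''$, and it makes $C'$ behave as $C''$. So no minimal slice contains a prefix statement.

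A minimal slice of $C_{T,1}$ thus reveals whether $T$ halts, which proves (1).

For (2), let $m$ be the number of assignments in $L_T$. Compute a $d$ greater than the index of $T$ such that $\gamma(n)\ge m$ for $n=d+m$. The set of machines for which $\mathcal A$ keeps the entire prefix of $C_{T,d}$ is decidable and contains all halting machines. It must therefore contain infinitely many non-halting ones. For each of these, $L_T$ is a slice with $m\le\gamma(n)$ assignments, while $\mathcal A$ keeps at least $d\ge n-\gamma(n)$. ∎

### 6.2 Equivalence of Linear Schemas

Two deterministic skeletons, which may share symbols with each other, are *equivalent* if, for every interpretation and initial state, both diverge or both reach the same final state.

**Theorem 5. Equivalence.** *Equivalence of deterministic skeletons is $\Pi^0_2$-complete, even if each has one loop and they differ by a single assignment.*

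*Proof.* Let $C$ be $L(M_2)$ followed by assignments of fresh constants to all its variables except $l$. The skeletons $C$ and $h:=c();\,C$ are equivalent iff neither the termination nor the output of $L(M_2)$ depends on $h$, under any interpretation. This is dataflow validity of TSNI for $L(M_2)$, which is $\Pi^0_2$-hard.

The upper bound follows as for TSNI in Sect. 3.3. We let $\tau$ range over the paths of either skeleton and $\rho$ over those of the other, start both from the same state, and require a disequality in at least one variable. ∎

### 6.3 Automating Hyper Hoare Logic

A proof system is *effective* if its theorems are recursively enumerable. A hyper-triple is *arithmetic* if its hyper-assertions are syntactic in the sense of [2], with values in $\mathbb N$, and all operators in its assertions and program are computable. Syntactic hyper-assertions are built from comparisons, Boolean connectives, and arbitrarily nested quantifiers over values and states.

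**Theorem 6. Limits of automation.**

1. *From any effective proof system that is sound for dataflow validity, one can compute a simple skeleton for which NI is dataflow-valid but not provable.*
2. *For TSNI and GNI, no sound effective system proves all dataflow-valid instances, and none refutes all invalid ones. For Cover, this holds even with an oracle for first-order arithmetic.*
3. *From any arithmetic hyper-triple, one can compute a simple skeleton for which Cover is dataflow-valid iff the triple is valid.*

*Proof.* (1) By the recursion theorem [13], we can compute a machine $T$ that searches for a proof of NI for $L(M_1(T))$ and halts if it finds one. If $T$ halted, the system would prove a false statement. So $T$ does not halt, NI is dataflow-valid, and there is no proof.

(2) Neither a $\Pi^0_2$-complete set nor its complement is recursively enumerable. Sets that are enumerable relative to true arithmetic are hyperarithmetical, whereas a $\Pi^1_1$-complete set and its complement are not [13].

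(3) The triple mentions finitely many variables, so we can code states by numbers. The set of final states is recursively enumerable relative to the set $S$ of initial states. Thus the implication from precondition to postcondition is arithmetical in $S$, uniformly in the triple, and validity is $\Pi^1_1$. Now apply Thm. 1. ∎

These results are consistent with the completeness of Hyper Hoare Logic, whose consequence rule may use any true entailment. Point (3) shows that discarding all knowledge about expressions does not lower the worst-case difficulty of verifying hyper-triples.

## 7 Related Work

**Program logics for hyperproperties.** Hyper Hoare Logic [2] has been automated in the deductive verifier Hypra [14], and extended to heaps [15] and to several programs [16]. Its completeness results are relative to entailment between assertions. Our results concern every effective method, on an abstraction with no interpreted operations.

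**Slicing and linear schemas.** Weiser [6] showed that statement-minimal slices of concrete programs are not computable. That argument depends on the meaning of expressions. For skeletons, Danicic et al. [8] proved that standard slicing is minimal in the free and liberal case; see [17] for further results under these assumptions. Equivalence is decidable for linear schemas that are free and conservative [9], and in polynomial time for those that are free and liberal [10]. Thms. 4 and 5 show that linearity alone does not suffice.

**Optimal dependence analysis.** Müller-Olm and Seidl [18] proved that optimal slicing is undecidable for programs with both procedures and parallelism, when branching is treated as non-deterministic. Their reductions use re-initializations so that only well-behaved runs propagate a value. Our gate uses the same principle. Danicic, Hierons, and Laurence [19] study the complexity of data dependence along control-flow paths. For sequential while-programs, these path-based problems are decidable. The new step here is calibration, which uses a gate to obtain reliable control from unknown deterministic guards.

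**Uninterpreted programs.** Luckham, Park, and Paterson [11] proved undecidability for schemas with repeated symbols. Lemma 4 adapts their method of checking a computation supplied by the interpretation. Harel, Meyer, and Pratt [20] established $\Pi^0_2$- and $\Pi^1_1$-completeness results for first-order logics of programs, and our upper bounds follow the same pattern. Mathur, Madhusudan, and Viswanathan [21] obtain decidable verification for *coherent* uninterpreted programs, which may not recompute discarded values. Our skeletons rely on such recomputation.

## 8 Conclusion and Future Work

We have shown that there is no most precise computable information-flow analysis or slicer based on program skeletons, and we have determined the exact complexity of dataflow validity for four hyperproperties. The source of undecidability is that an expression gives the same result when it is evaluated again on the same values. This lets a skeleton test its own expressions and then rely on them.

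Two questions remain. First, we have not tried to minimize the constant in Thm. 3, and optimal analyses may exist for very few variables. Second, our skeletons are neither free nor liberal. Our results therefore do not settle the classical equivalence problems for free schemas and for liberal schemas.
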